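\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Tr}{\mathit{Tr}}

\title{\textbf{One Branching Program for All Variable Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Some functions have a small read-once branching program in every variable order. The usual reason is that they have one program whose layers can be permuted freely. We determine whether such a program must exist, in the algebraic and in the Boolean setting, and the two answers are opposite. If a polynomial over an infinite field has a read-once oblivious algebraic branching program (ROABP) of width $w$ in every order, then a single family of layers of width at most $w^{3.17}$ computes it in all orders. This bound depends neither on the number of variables nor on the degree, and finite fields cost one more logarithmic factor. In contrast, we give an explicit Boolean function that has ordered binary decision diagrams (OBDDs) of polynomial width in every order, but for which a single deterministic program needs $n^{\Omega(\log n)}$ states. In particular, any-order OBDDs are superpolynomially more succinct than commutative OBDDs, and one-way communication under the worst partition does not characterize the space needed for out-of-order streaming.
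\end{abstract}

\section{Introduction}

Read-once branching programs process their variables one at a time and keep a bounded amount of information between two steps. The Boolean version with a fixed variable order is the ordered binary decision diagram (OBDD)~\cite{Wegener00}. The algebraic version is the read-once oblivious algebraic branching program (ROABP)~\cite{Nisan91,ForbesS13}, which is a product of matrices with one matrix, or \emph{layer}, per variable. In both models a change of order can increase the width exponentially. The functions that avoid this problem, because their width is small in \emph{every} order, have been studied on both sides. They are the nice functions of~\cite[Section 5.3]{Wegener00} and the any-order ROABPs of the literature on identity testing~\cite{GurjarKS17,RamyaT22}.

The any-order property promises $n!$ programs and says nothing about how they fit together. A \emph{commutative} program, whose layers commute, is one object that serves all orders. Ramya and Tengse~\cite{RamyaT22} raised the question of whether any-order ROABPs are more powerful than commutative ones. Bhargava and Tengse~\cite{BhargavaT24} constructed small commutative ROABPs for all polynomials with a low-dimensional space of partial derivatives. That hypothesis is much stronger than the any-order property: the monomial $x_1\cdots x_n$ has width $1$ in every order and $2^n$ independent derivatives. They also point out that the width bound alone does not show the programs for different orders to be related in any way.

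In this paper, we ask whether the $n!$ programs can be replaced by one. We call a program \emph{order-free} when its layers can be applied in any order without changing the result. Such a program can process a stream of pairs (variable, value) without knowing the order in advance and without remembering which variables it has seen. Every commutative program is order-free. Our first result is that any-order ROABPs and order-free ROABPs are polynomially equivalent.

\begin{theorem}\label{theorem:upper}
Let $f \in \F[x_1,\dots,x_n]$ have individual degree at most $d$ and an ROABP of width at most $w$ in every variable order. If $\F$ is infinite, then $f$ has an order-free ROABP of width at most $w^{\log_2 9} \leq w^{3.17}$. If $\F$ is finite, then $f$ has an order-free ROABP of width $O(w^{\log_2 9}\log(2ndw))$.
\end{theorem}

\noindent The proof, given in Section~\ref{section:upper}, starts from the principle behind rank concentration~\cite{AgrawalSS13,ForbesSS14}: after a generic shift, a $w$-dimensional space of polynomials is controlled by monomials in $O(\log w)$ variables. There are $(nd)^{O(\log w)}$ such monomials, which is too many. We show that only polynomially many states are needed for a random half of the variables, and we run the programs for the two halves side by side. The layers we obtain need not commute as matrices, so Theorem~\ref{theorem:upper} does not settle the algebraic question of Ramya and Tengse. It reduces that question to order-free programs.

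For deterministic Boolean programs we settle both questions, and the answer is negative. An order-free deterministic program is an automaton that reads pairs (variable, value), each variable once, in an order chosen by an adversary.

\begin{theorem}\label{theorem:lower}
For infinitely many $n$, there is a Boolean function on $n$ variables, computable in polynomial time, that has a complete OBDD of width at most $n^8$ in every variable order, whereas every order-free automaton for it has at least $n^{(\log_2 n)/8}$ states. The same lower bound holds for the width of commutative OBDDs.
\end{theorem}

\noindent Order-free automata are the non-uniform version of the out-of-order streaming model of Amarilli, Labb\'e and Paperman~\cite{AmarilliLP26}, who observe that lower bounds on one-way communication give lower bounds on space in this model. Theorem~\ref{theorem:lower} shows that this method is incomplete for total functions. Our function has one-way communication complexity $O(\log n)$ under every partition of its variables, and it requires $\Omega(\log^2 n)$ bits of space. The known simulations of streaming algorithms by mergeable summaries~\cite{FeldmanMSSS10} and by linear sketches~\cite{KallaugherP20} do not apply to it, because they start from one algorithm that is already correct for all orders. We prove Theorem~\ref{theorem:lower} in Section~\ref{section:lower}.

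\section{Preliminaries}

We write $[n] = \{1,\dots,n\}$. For $A \subseteq [n]$, we write $\bar A = [n] \setminus A$ and $x_A = (x_i)_{i \in A}$. Logarithms are in base $2$, and $\gamma := \log 3$, so that $2\gamma = \log 9$. We assume $n,d,w \geq 1$.

\subsection{ROABPs and Coefficient Spaces}

\paragraph{ROABPs.} An ROABP of \emph{width} $W$ consists of a row vector $u \in \F^W$, a column vector $v \in \F^W$ and, for each $i \in [n]$, a $W \times W$ matrix $M_i$ with entries in $\F[x_i]$. It computes $f$ \emph{in the order} $\pi$ when
\begin{equation}\label{eq:roabp}
f = u\, M_{\pi(1)} M_{\pi(2)} \cdots M_{\pi(n)}\, v.
\end{equation}
It is \emph{commutative} when all coefficient matrices of $M_1,\dots,M_n$ commute pairwise.

\begin{definition}
An ROABP is an \emph{order-free ROABP} for $f$ when~(\ref{eq:roabp}) holds for every permutation $\pi$ of $[n]$, with the same $u$, $v$ and $M_1,\dots,M_n$.
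\end{definition}

\paragraph{Coefficient spaces.} Fix $f \in \F[x_1,\dots,x_n]$ and $B \subseteq [n]$. Write $f = \sum_\mu \mu \cdot f_\mu$, where $\mu$ ranges over the monomials in $x_{\bar B}$ and $f_\mu \in \F[x_B]$. The \emph{coefficient space} $U_B$ is the span of the polynomials $f_\mu$. Arrange the coefficients of $f$ in a matrix, with rows indexed by the monomials in $x_{\bar B}$ and columns indexed by the monomials in $x_B$. Then $U_B$ is the row space and $U_{\bar B}$ is the column space. We use four standard facts (see~\cite{Nisan91}).
\begin{itemize}
\item[(F1)] If $f$ has an ROABP of width $w$ in an order that reads $\bar B$ first, then $\dim U_B = \dim U_{\bar B} \leq w$. Indeed, cutting the product~(\ref{eq:roabp}) after $\bar B$ writes the matrix as a sum of $w$ matrices of rank at most one.
\item[(F2)] For $g \in U_B$ and $i \in B$, the coefficients of $g$ as a polynomial in $x_i$ belong to $U_{B \setminus \{i\}}$. So does every polynomial obtained from $g$ by substituting a constant for $x_i$.
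\item[(F3)] The map $\lambda \mapsto \lambda(f) := \sum_\mu \lambda(f_\mu)\,\mu$ is an isomorphism from the dual space $U_B^*$ to $U_{\bar B}$.
\item[(F4)] There are $p_t \in U_B$ and $q_t \in U_{\bar B}$ such that $f = \sum_t p_t q_t$.
\end{itemize}

\subsection{OBDDs and Order-Free Automata}

\paragraph{OBDDs.} A \emph{complete} OBDD reads all variables in a fixed order along every path. Its \emph{width} is the largest number of nodes in a level. A \emph{subfunction of $f$ for $A$} is a function of $x_{\bar A}$ obtained from $f$ by assigning $x_A$. Taking one node per subfunction shows that $f$ has a complete OBDD of width at most $w$ in every order as soon as it has at most $w$ subfunctions for every $A$. The converse holds as well, since assignments that reach the same node give the same subfunction.

\paragraph{Automata.} A \emph{letter} is a pair $(x,b)$, where $x$ is a variable and $b \in \{0,1\}$. A word is \emph{legal} when no variable occurs in it twice. A legal word describes a partial assignment, and it is \emph{full} when every variable occurs in it.

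\begin{definition}
An \emph{order-free automaton} for a Boolean function $f$ is a deterministic finite automaton over the letters that accepts a full legal word if and only if $f$ maps the corresponding assignment to $1$.
\end{definition}

\noindent Every letter has a transition from every state, but nothing is required on words that are not full and legal. Letting the transitions depend on the number of letters read would save at most a factor $n+1$ in the number of states.

A \emph{commutative OBDD} of width $W$ is a complete OBDD whose levels are copies of one set of size $W$, and whose transition maps on this set commute pairwise. It is an order-free automaton with $W$ states.

\section{Order-Free ROABPs of Polynomial Width}\label{section:upper}

We prove Theorem~\ref{theorem:upper} in three steps:
(1)~we bound, in a space of polynomials, the total dimension of the subspaces that vanish on given coordinate hyperplanes;
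(2)~we construct an order-free program for the coefficient space $U_X$ of a block $X$ of variables, whose width is a sum of such dimensions; and
(3)~we choose $X$ at random and combine the programs for $X$ and $\bar X$.

\subsection{Counting Vanishing Polynomials}

Let $U$ be a finite-dimensional space of polynomials in $k$ variables and let $e \in \F^k$. For a set $S \subseteq [k]$, define
\[
U^S(e) := \{\, p \in U \mid p|_{x_i = e_i} = 0 \text{ for every } i \in S \,\}
\qquad\text{and}\qquad
\Phi(U,e) := \sum_{S \subseteq [k]} \dim U^S(e).
\]
The sum has $2^k$ terms. We show that, for a random point $e$, it is polynomial in $\dim U$.

\begin{lemma}\label{lemma:inequality}
If $r_0 \geq r_j \geq 0$ for all $j \in [d]$, then $r_0^\gamma + 2\sum_{j=1}^d r_j^\gamma \leq (r_0 + \dots + r_d)^\gamma$.
\end{lemma}
\begin{proof}
Let $h(t) = (1+t)^\gamma - 2t^\gamma$. Since $1 < \gamma < 2$, we have $h''(t) = \gamma(\gamma-1)\big((1+t)^{\gamma-2} - 2t^{\gamma-2}\big) < 0$ for $t > 0$. As $h(0) = h(1) = 1$, concavity gives $h \geq 1$ on $[0,1]$. Hence $a^\gamma + 2b^\gamma \leq (a+b)^\gamma$ whenever $a \geq b \geq 0$. Apply this for $j = 1,\dots,d$ with $a = r_0 + \dots + r_{j-1}$ and $b = r_j$.
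\end{proof}

\begin{lemma}\label{lemma:counting}
Let $U \subseteq \F[x_1,\dots,x_k]$ be a space of dimension $r \leq w$ whose elements have individual degree at most $d$. Let $\Omega \subseteq \F$ be finite and nonempty, and let $e$ be uniform in $\Omega^k$. Then
\[
\E\, \Phi(U,e) \leq \Big(1 + \frac{dw}{|\Omega|}\Big)^k r^\gamma.
\]
\end{lemma}
\begin{proof}
We use induction on $k$. For $k = 0$ we have $\Phi(U,e) = r \in \{0,1\}$. Let $k \geq 1$, fix $e_k$, and write $e' = (e_1,\dots,e_{k-1})$. Let $F_j$ be the space of all $p \in U$ that are divisible by $(x_k - e_k)^j$. Then $U = F_0 \supseteq F_1 \supseteq \dots \supseteq F_{d+1} = \{0\}$. The linear map
\[
\ell_j : F_j \to \F[x_1,\dots,x_{k-1}], \qquad p \mapsto \frac{p}{(x_k-e_k)^j}\Big|_{x_k = e_k}
\]
has kernel $F_{j+1}$. Call its image $V_j$ and let $r_j = \dim V_j$, so that $r_0 + \dots + r_d = r$.

Let $S \subseteq [k-1]$. The map $\ell_j$ sends $U^S(e) \cap F_j$ into $V_j^S(e')$, and its kernel on this space is $U^S(e) \cap F_{j+1}$. Moreover, $U^{S \cup \{k\}}(e) = U^S(e) \cap F_1$. It follows that
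\[
\dim U^S(e) \leq \sum_{j=0}^d \dim V_j^S(e')
\qquad\text{and}\qquad
\dim U^{S \cup \{k\}}(e) \leq \sum_{j=1}^d \dim V_j^S(e').
\]
We sum over $S$ and apply the induction hypothesis to the spaces $V_j$, which depend on $e_k$ but not on $e'$. This gives
\begin{equation}\label{eq:step}
\E_{e'}\, \Phi(U,e) \leq \Big(1 + \frac{dw}{|\Omega|}\Big)^{k-1}\Big(r_0^\gamma + 2\sum_{j=1}^d r_j^\gamma\Big).
\end{equation}

\begin{claim}\label{claim:generic}
For all but at most $dw$ values of $e_k$, we have $r_0 \geq r_j$ for every $j$.
\end{claim}
\begin{proof}
Expand a basis of $U$ along the monomials in $x_1,\dots,x_{k-1}$. This yields a matrix $P$ with $r$ rows whose entries are polynomials in $x_k$ of degree at most $d$. Let $\rho \leq w$ be its rank over $\F(x_k)$. The number $r_0$ is the rank of $P|_{x_k = e_k}$. So $r_0 = \rho$ unless $e_k$ is a root of a fixed nonzero $\rho \times \rho$ minor of $P$, and this minor has at most $dw$ roots.

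It remains to see that $r_j \leq \rho$ for every $e_k$. Choose $r_j$ elements of $F_j$ whose images under $\ell_j$ are independent, and divide them by $(x_k-e_k)^j$. The coefficient vectors of the quotients lie in the row space of $P$ over $\F(x_k)$. They have polynomial entries and are independent after substituting $x_k = e_k$, so they are independent over $\F(x_k)$.
\end{proof}

For the values of $e_k$ given by Claim~\ref{claim:generic}, the last factor in~(\ref{eq:step}) is at most $r^\gamma$ by Lemma~\ref{lemma:inequality}. For the other values, which have probability at most $dw/|\Omega|$, it is at most $2\sum_{j=0}^d r_j^\gamma \leq 2r^\gamma$. So its expectation is at most $(1 + dw/|\Omega|)\,r^\gamma$.
\end{proof}

\subsection{A Program for One Block of Variables}

Fix a nonzero polynomial $f$, a point $e \in \F^n$ and a block $X \subseteq [n]$. For a polynomial $g$ and a set $T \subseteq [n]$, let $g[T]$ be $g$ with $e_i$ substituted for $x_i$, for all $i \in T$. Define
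\[
\sigma(X,e) := \sum_{S \subseteq X} \dim U_{\bar X \cup S}^{\,S}(e).
\]

After reading a set $T \subseteq X$, a program has to represent an element of $U_{X \setminus T}$. Our program does not know $T$. A state records only a subset $S \subseteq T$ and a polynomial $g \in U_{X \setminus S}$, and it stands for $g[T \setminus S]$. The next lemma counts the states that cannot be expressed through smaller subsets.

\begin{lemma}\label{lemma:duality}
For $S \subseteq X$, let
\[
R_S := \sum_{i \in S} \{\, g[\{i\}] \mid g \in U_{(X \setminus S) \cup \{i\}} \,\}.
\]
Then $R_S$ is a subspace of $U_{X \setminus S}$ of codimension $\dim U_{\bar X \cup S}^{\,S}(e)$.
\end{lemma}
\begin{proof}
The inclusion holds by (F2). Let $B = X \setminus S$, so that $\bar B = \bar X \cup S$, and write $f = \sum_\mu \mu f_\mu$ with $f_\mu \in U_B$. For $i \in S$, the $i$th summand of $R_S$ is spanned by the coefficients of
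\[
f[\{i\}] = \sum_\mu \mu[\{i\}]\, f_\mu,
\]
seen as a polynomial in $x_{\bar B \setminus \{i\}}$. A functional $\lambda \in U_B^*$ vanishes on all these coefficients if and only if $\sum_\mu \lambda(f_\mu)\, \mu[\{i\}] = 0$, that is, if and only if $\lambda(f)[\{i\}] = 0$. So the isomorphism of (F3) maps the annihilator of $R_S$ onto $U_{\bar B}^S(e)$.
\end{proof}

\begin{lemma}\label{lemma:block}
There are square matrices $(N_i)_{i \in X}$ of size $\sigma(X,e)$, where $N_i$ has entries in $\F[x_i]$, and a column vector $v$ over $\F$, with the following property. For every $p \in U_X$ there is a row vector $u_p$ over $\F$ such that
\[
p = u_p\, N_{i_1} \cdots N_{i_s}\, v
\]
for every ordering $i_1,\dots,i_s$ of $X$.
\end{lemma}
\begin{proof}
For each $S \subseteq X$, choose a basis $G_S$ of a complement of $R_S$ in $U_{X \setminus S}$. A \emph{state} is a pair $(S,g)$ with $g \in G_S$. By Lemma~\ref{lemma:duality} there are $\sigma(X,e)$ states. Since $R_\emptyset = \{0\}$, the set $G_\emptyset$ is a basis of $U_X$.

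We first observe that, for every $T \subseteq X$,
\begin{equation}\label{eq:span}
U_{X \setminus T} = \mathrm{span}\{\, g[T \setminus S] \mid S \subseteq T,\ g \in G_S \,\}.
\end{equation}
The inclusion $\supseteq$ follows from (F2). For the other inclusion we use induction on $|T|$. The space $U_{X \setminus T}$ is spanned by $G_T$ and $R_T$. The $i$th summand of $R_T$ is obtained by substituting $x_i = e_i$ in $U_{X \setminus (T \setminus \{i\})}$, and the induction hypothesis applies to $T \setminus \{i\}$.

Now we define $N_i$, whose rows and columns are indexed by the states. If $i \in S$, the row of $(S,g)$ is zero. If $i \notin S$, then by (F2) the coefficients of $g$ as a polynomial in $x_i$ lie in $U_{X \setminus (S \cup \{i\})}$. Expanding them with~(\ref{eq:span}), we obtain polynomials $c_{S',g'} \in \F[x_i]$ such that
\begin{equation}\label{eq:transition}
g = \sum_{S' \subseteq S \cup \{i\}}\ \sum_{g' \in G_{S'}} c_{S',g'} \cdot g'[(S \cup \{i\}) \setminus S'].
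\end{equation}
The row of $(S,g)$ has entry $c_{S',g'}$ in column $(S',g')$ when $S' \subseteq S \cup \{i\}$, and is zero elsewhere. The entry of $v$ at $(S,g)$ is the constant $g[X \setminus S]$. The vector $u_p$ holds the coordinates of $p$ in the basis $G_\emptyset$, and is zero on the states with $S \neq \emptyset$.

Let $i_1,\dots,i_t$ be distinct elements of $X$, let $T = \{i_1,\dots,i_t\}$, and let $a = u_p N_{i_1} \cdots N_{i_t}$. The entries of $a$ are polynomials in $x_T$. We show by induction on $t$ that $a$ is supported on states $(S,g)$ with $S \subseteq T$, and that
\begin{equation}\label{eq:invariant}
p = \sum_{(S,g)} a_{S,g} \cdot g[T \setminus S].
\end{equation}
For $t = 0$ this is the definition of $u_p$. Suppose it holds for $T$, and let $i \in X \setminus T$. Every state $(S,g)$ in the support of $a$ has $i \notin S$, so~(\ref{eq:transition}) applies to it. Substitute $e_j$ for $x_j$ in~(\ref{eq:transition}), for all $j \in T \setminus S$. The polynomials $c_{S',g'}$ do not change. Since $S' \subseteq S \cup \{i\}$, the sets $T \setminus S$ and $(S \cup \{i\}) \setminus S'$ partition $(T \cup \{i\}) \setminus S'$. We obtain
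\[
g[T \setminus S] = \sum_{(S',g')} c_{S',g'} \cdot g'[(T \cup \{i\}) \setminus S'].
\]
Inserting this into~(\ref{eq:invariant}) gives the statement for $aN_i$ and $T \cup \{i\}$. Finally, for $T = X$, equation~(\ref{eq:invariant}) reads $p = av$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:upper}}

It is tempting to apply Lemma~\ref{lemma:block} with $X = [n]$, but this can give too many states. If $f$ is a sum of $w$ generic products of univariate affine forms and $n$ is large, then every set $S$ of size $\lfloor \log w \rfloor$ contributes to $\sigma([n],e)$. For a random block, the sets $\bar X \cup S$ are spread over all subsets of $[n]$, and Lemma~\ref{lemma:counting} applies.

\begin{lemma}\label{lemma:average}
Suppose that $\dim U_A \leq w$ for every $A \subseteq [n]$. Let $\Omega \subseteq \F$ be finite and nonempty, and let $c = (1 + dw/|\Omega|)^n$. There are $X \subseteq [n]$ and $e \in \Omega^n$ such that $\sigma(X,e)\,\sigma(\bar X,e) \leq c^2 w^{2\gamma}$.
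\end{lemma}
\begin{proof}
The map $(X,S) \mapsto (\bar X \cup S, S)$ is a bijection from the pairs with $S \subseteq X$ to the pairs $(A,S)$ with $S \subseteq A$. Its inverse is $(A,S) \mapsto (\bar A \cup S,S)$. Therefore
\[
\sum_{X \subseteq [n]} \sigma(X,e) = \sum_{A \subseteq [n]}\ \sum_{S \subseteq A} \dim U_A^S(e) = \sum_{A \subseteq [n]} \Phi(U_A,e_A),
\]
where $U_A$ is seen as a space of polynomials in $x_A$. Choose $X$ and $e$ independently and uniformly. Lemma~\ref{lemma:counting} gives $\E\,\sigma(X,e) \leq cw^\gamma$. The set $\bar X$ is uniform too, so some choice has $\sigma(X,e) + \sigma(\bar X,e) \leq 2cw^\gamma$. The bound on the product follows from the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:upper}]
We may assume $f \neq 0$. By (F1), all coefficient spaces have dimension at most $w$. Take $X$ and $e$ from Lemma~\ref{lemma:average}, for a set $\Omega$ specified below. Lemma~\ref{lemma:block} gives $N_i$, $v$, $u_p$ for the block $X$, and $N'_i$, $v'$, $u'_q$ for the block $\bar X$. By (F4), write $f = \sum_t p_t q_t$ with $p_t \in U_X$ and $q_t \in U_{\bar X}$. Define
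\[
M_i = \begin{cases} N_i \otimes I & \text{if } i \in X, \\ I \otimes N'_i & \text{if } i \in \bar X, \end{cases}
\qquad\quad
\hat u = \sum_t u_{p_t} \otimes u'_{q_t},
\qquad\quad
\hat v = v \otimes v'.
\]
For every permutation $\pi$, the matrix $M_{\pi(1)} \cdots M_{\pi(n)}$ is the Kronecker product of the product of the $N_i$ and the product of the $N'_i$, each taken in the order induced by $\pi$. Hence
\[
\hat u\, M_{\pi(1)} \cdots M_{\pi(n)}\, \hat v = \sum_t p_t q_t = f.
\]
This order-free ROABP has width $\sigma(X,e)\,\sigma(\bar X,e) \leq c^2w^{2\gamma}$.

If $\F$ is infinite, take $\Omega$ so large that $c^2w^{2\gamma} < \lfloor w^{2\gamma} \rfloor + 1$. The width is an integer, so it is at most $w^{2\gamma}$.

If $\F$ is finite, let $\K$ be its extension of degree $\kappa = \lfloor \log(2ndw) \rfloor$, so that $|\K| \geq ndw$. The dimensions of the coefficient spaces are the same over $\K$. With $\Omega = \K$ we have $c^2 \leq (1+1/n)^{2n} < 8$, and we obtain an order-free ROABP over $\K$ of width at most $8w^{2\gamma}$. Replace every element of $\K$ in it by the $\kappa \times \kappa$ matrix over $\F$ that represents multiplication by this element. The replacement is an $\F$-algebra homomorphism and $f$ has its coefficients in $\F$. So in every order the product becomes $f$ times the $\kappa \times \kappa$ identity matrix. Keeping the first row of $\hat u$ and the first column of $\hat v$ gives an order-free ROABP over $\F$ of width at most $8\kappa w^{2\gamma}$.
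\end{proof}

The theorem also applies to Boolean functions, provided that the program may count paths modulo two. A \emph{parity automaton} is a nondeterministic automaton that accepts a word when the number of accepting runs is odd.

\begin{corollary}\label{corollary:parity}
If a Boolean function on $n$ variables has a complete OBDD of width at most $w$ in every order, then a single parity automaton with $O(w^{\log 9}\log(2nw))$ states computes it on all full legal words.
\end{corollary}
\begin{proof}
Let $f$ be the multilinear polynomial over $\F_2$ that represents the function. The space $U_B$ is spanned by the subfunctions for $\bar B$, so it has dimension at most $w$. This is the only property of $f$ used in the proof of Theorem~\ref{theorem:upper}. Take $M_i|_{x_i = b}$ as the transition matrix of the letter $(x_i,b)$. The supports of the two boundary vectors are the initial and the accepting states.
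\end{proof}

\section{Lower Bounds for Order-Free Automata}\label{section:lower}

Can the parity automaton of Corollary~\ref{corollary:parity} be made deterministic at polynomial cost? We show that it cannot. A direct counting argument does not work here. Two legal words that reach the same state yield a contradiction only if they have a common completion, which requires that they contain the same variables. But for a fixed set of variables there are only polynomially many subfunctions to tell apart.

We get around this with two phases. In the first phase we find many words that contain different variables and reach the same state. In the second phase we apply the pigeonhole principle to words that again contain different variables. We then choose the first-phase words so that the differences cancel.

\subsection{The Hard Functions}

Let $L \geq 32$ be even, and set
\[
u = 2^L, \qquad m = L^3, \qquad p = 2^{L/2}.
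\]
These values satisfy $2mp \leq u$. The function has $m$ \emph{cells}. Each cell is an array of variables with $L$ rows and $u$ columns, and $x_{a,\rho,j}$ denotes the variable in cell $a \in [m]$, row $\rho \in [L]$ and column $j \in [u]$. Every variable $x_{a,\rho,j}$ also has a copy $y_{a,\rho,j}$. The total number of variables is $n = 2mLu = 2L^4 2^L$.

We need a small set of cell contents that realizes every pattern on $2L$ positions. We use the powering construction of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AlonGHP92}. Number the positions of a cell from $0$ to $Lu-1$. Let $\K$ be the field with $2^{4L}$ elements and let $\Tr : \K \to \F_2$ be the trace. Define
\[
\calS := \big\{\, \big(\Tr(\beta\alpha^i)\big)_{0 \leq i < Lu} \mid \alpha,\beta \in \K \,\big\} \subseteq \{0,1\}^{Lu},
\]
where $\alpha^0 = 1$ for all $\alpha$.

\begin{lemma}\label{lemma:universal}
Every assignment to at most $2L$ positions of a cell extends to an element of $\calS$.
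\end{lemma}
\begin{proof}
Choose $\alpha$ and $\beta$ uniformly and let $s$ be the resulting string. For a nonempty set $J$ of positions, $\sum_{i \in J} s_i = \Tr(\beta\, h_J(\alpha))$, where $h_J(z) = \sum_{i \in J} z^i$ is a nonzero polynomial of degree less than $Lu \leq 2^{2L}$. Averaging over $\beta$ first, we get
\[
0 \leq \E\,(-1)^{\sum_{i \in J} s_i} = \Pr[h_J(\alpha) = 0] < 2^{-2L}.
\]
Let $I$ be a set of at most $2L$ positions and let $b \in \{0,1\}^I$. Then
\[
\Pr[s_I = b] = 2^{-|I|} \sum_{J \subseteq I} \E\,(-1)^{\sum_{i \in J}(s_i + b_i)} \geq 2^{-|I|}\big(1 - (2^{|I|}-1)\,2^{-2L}\big) > 0. \qedhere
\]
\end{proof}

Let $\calZ$ be the set of assignments to the $x$-variables in which some cell holds an element of $\calS$ and all other cells hold only zeros. The hard function is
\[
f_L(x,y) = 1 \quad\Longleftrightarrow\quad x = y \text{ and } x \in \calZ.
\]
We have $|\calZ| \leq m\,2^{8L}$, and $\calZ$ can be listed in time polynomial in $n$. So $f_L$ is computable in polynomial time.

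\begin{lemma}\label{lemma:narrow}
The function $f_L$ has a complete OBDD of width at most $n^8$ in every variable order.
\end{lemma}
\begin{proof}
A partial assignment gives the zero subfunction unless it is the restriction of a satisfying assignment. So for every set of variables there are at most $|\calZ| + 1 \leq L^3 2^{8L} + 1 \leq n^8$ subfunctions.
\end{proof}

Call a legal word \emph{light} when it contains only $x$-variables and there is a cell $a$ such that the word contains at most $2L$ variables of cell $a$ and gives the value $0$ to all its variables in the other cells.

\begin{lemma}\label{lemma:distinguish}
Let $\omega$ and $\omega'$ be legal words that contain the same variables and describe different assignments. If $\omega$ is light, then $\omega$ and $\omega'$ lead to different states in every order-free automaton for $f_L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:universal}, the assignment of $\omega$ extends to some $z \in \calZ$. Let $\tau$ be a legal word that assigns the remaining $x$-variables according to $z$ and sets $y = z$. Both $\omega\tau$ and $\omega'\tau$ are full and legal. The first must be accepted. The second must be rejected, because its assignment has $x \neq y$.
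\end{proof}

\subsection{The Lower Bound}

The first phase relies on a sunflower lemma for dense sets of tuples. Its proof is the argument of Erd\H{o}s and Rado~\cite{ErdosR60}, phrased with spread families as in~\cite{AlweissLWZ21}. What matters for us is that the kernel is small.

\begin{lemma}\label{lemma:sunflower}
Let $C \subseteq [u]^m$ with $|C| \geq u^m/N$. There are a set $T \subseteq [m]$ with $|T| \leq \log N$ and tuples $c^1,\dots,c^p \in C$ such that, for all $i \neq i'$, the tuples $c^i$ and $c^{i'}$ agree on $T$ and differ in every coordinate outside $T$.
\end{lemma}
\begin{proof}
For $T \subseteq [m]$ and $b \in [u]^T$, let $C_{T,b} = \{c \in C \mid c_T = b\}$. Among the pairs $(T,b)$ with
\[
|C_{T,b}| \geq 2^{|T|}\, u^{m-|T|}/N,
\]
choose one with $|T|$ maximum. Such a pair exists because $T = \emptyset$ qualifies. Since $|C_{T,b}| \leq u^{m-|T|}$, we have $2^{|T|} \leq N$. By maximality, for every $a \notin T$ and $j \in [u]$, the number of tuples $c \in C_{T,b}$ with $c_a = j$ is less than
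\[
2^{|T|+1}u^{m-|T|-1}/N \leq \frac{2}{u}\,|C_{T,b}|.
\]
Now pick tuples from $C_{T,b}$ one at a time. When $t < p$ tuples have been picked, the fraction of $C_{T,b}$ that agrees with one of them in some coordinate outside $T$ is at most $2tm/u < 1$. So another tuple can be picked.
\end{proof}

\begin{lemma}\label{lemma:states}
Every order-free automaton for $f_L$ has at least $p^L = 2^{L^2/2}$ states.
\end{lemma}
\begin{proof}
Suppose that such an automaton has $N < p^L$ states, and let $q_0$ be its initial state.

\paragraph{First phase.} For a row $\rho \in [L]$ and a tuple $c \in [u]^m$, consider the word
\[
Z_\rho(c) := (x_{1,\rho,c_1},0)\,(x_{2,\rho,c_2},0) \cdots (x_{m,\rho,c_m},0).
\]
It reads one variable of row $\rho$ in every cell. We define states $q_1,\dots,q_L$ in turn. Given $q_{\rho-1}$, the pigeonhole principle provides a state $q_\rho$ and a set $C_\rho$ of at least $u^m/N$ tuples such that $Z_\rho(c)$ leads from $q_{\rho-1}$ to $q_\rho$ for every $c \in C_\rho$. Lemma~\ref{lemma:sunflower}, applied to $C_\rho$, gives a set $T_\rho$ and tuples $c^{\rho,1},\dots,c^{\rho,p}$. For \emph{every} $j \in [p]^L$, the word
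\[
Z(j) := Z_1(c^{1,j_1}) \cdots Z_L(c^{L,j_L})
\]
leads from $q_0$ to the same state $q_L$. Moreover,
\[
|T_1 \cup \dots \cup T_L| \leq L \log N < L^3/2 < m,
\]
so there is a cell $a^*$ that belongs to none of the sets $T_\rho$.

\paragraph{Second phase.} For $\rho \in [L]$ and $k \in [p]$, let $W_\rho(k)$ be the word that reads the variables $x_{a,\rho,c^{\rho,k}_a}$ for $a \notin T_\rho$, by increasing $a$. It gives the value $1$ to the variable in cell $a^*$ and the value $0$ to the others. For $i \in [p]^L$, let
\[
W(i) := W_1(i_1) \cdots W_L(i_L).
\]
Since $N < p^L$, there are distinct $i,i' \in [p]^L$ such that $W(i)$ and $W(i')$ lead from $q_L$ to the same state.

\paragraph{Matching the variables.} We define $j,j' \in [p]^L$ row by row.
\begin{itemize}
\item If $i_\rho \neq i'_\rho$, let $j_\rho = i'_\rho$ and $j'_\rho = i_\rho$.
\item If $i_\rho = i'_\rho$, let $j_\rho = j'_\rho$ be any element of $[p] \setminus \{i_\rho\}$.
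\end{itemize}
In both cases $j_\rho \neq i_\rho$, $j'_\rho \neq i'_\rho$, and $\{i_\rho,j_\rho\} = \{i'_\rho,j'_\rho\}$. Consider the words
\[
\omega := Z(j)\,W(i) \qquad\text{and}\qquad \omega' := Z(j')\,W(i').
\]
By the two phases, they lead from $q_0$ to the same state. We check that they satisfy the hypotheses of Lemma~\ref{lemma:distinguish}.
\begin{itemize}
\item \emph{Both words are legal.} Different rows have disjoint variables. In row $\rho$, the word $W_\rho(i_\rho)$ only visits cells outside $T_\rho$, and there $c^{\rho,i_\rho}$ differs from $c^{\rho,j_\rho}$. The argument for $\omega'$ is the same.
\item \emph{They contain the same variables.} The tuples $c^{\rho,i_\rho}$ and $c^{\rho,j_\rho}$ agree on $T_\rho$. So the variables of $\omega$ in row $\rho$ are exactly those selected by one of these two tuples. This set depends only on $\{i_\rho,j_\rho\}$, which equals $\{i'_\rho,j'_\rho\}$.
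\item \emph{They describe different assignments.} Take $\rho$ with $i_\rho \neq i'_\rho$, and consider the variable in cell $a^*$ and row $\rho$ that is selected by $c^{\rho,i_\rho}$. It receives the value $1$ in $W(i)$. Since $j'_\rho = i_\rho$, it receives the value $0$ in $Z(j')$.
\item \emph{The word $\omega$ is light.} It contains two variables of each row of cell $a^*$, and it gives the value $0$ to all its variables in the other cells.
\end{itemize}
So $\omega$ and $\omega'$ lead to different states, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lower}]
The upper bound for $f_L$ is Lemma~\ref{lemma:narrow}. For $L \geq 32$ we have $\log n = L + 4\log L + 1 \leq 2L$. So Lemma~\ref{lemma:states} gives at least $2^{L^2/2} \geq n^{(\log n)/8}$ states. A commutative OBDD is an order-free automaton, so its width obeys the same bound.
\end{proof}

\begin{corollary}
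The total function $f_L$ has deterministic one-way communication complexity $O(\log n)$ under every partition of its variables. Every deterministic one-pass algorithm that computes $f_L$ from its variables, given in an unknown order, uses $\Omega(\log^2 n)$ bits of memory, even if it is non-uniform and has a free counter.
\end{corollary}
\begin{proof}
The first player sends the index of her subfunction, which takes $O(\log n)$ bits by Lemma~\ref{lemma:narrow}. An algorithm with $s$ bits of memory and a counter of the letters read yields an order-free automaton with at most $(n+1)2^s$ states, and Theorem~\ref{theorem:lower} applies.
\end{proof}

\section{Conclusion}

Small width in every variable order is explained by a single small program in the algebraic setting, where the overhead is a fixed polynomial. It has no such explanation for deterministic Boolean programs, where an overhead of $n^{\Omega(\log n)}$ can be necessary even though counting paths modulo two makes it polynomial.

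Two questions remain. The layers in Theorem~\ref{theorem:upper} give the same value in all orders, but the intermediate vectors may depend on the order. We do not know whether the layers can be made to commute at polynomial cost, which would answer the question of~\cite{RamyaT22} for ROABPs. On the Boolean side, we do not know whether the gap in Theorem~\ref{theorem:lower} can be exponential. Our argument uses patterns on $O(\log n)$ positions of a cell, and polynomially many strings cannot realize all patterns on many more positions. A larger gap would therefore need a different way to distinguish states.

\end{document}
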